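\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vh}{\mathbf h}
\newcommand{\vn}{\mathbf n}
\newcommand{\vm}{\mathbf m}
\newcommand{\vw}{\mathbf w}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Closed 6R Linkages with Genus at Least Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a closed linkage with six revolute joints and a motion of genus at least two
belongs to one of nine families, described by conditions on the Denavit--Hartenberg
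parameters. Parallel axes and reducible configuration sets are allowed. This extends the
known classification for genus four and five. Two of the families appear to be new. One
contains a linkage of genus three with a single Bennett triple. The other contains a real
linkage of genus two in which no offset vanishes.
\end{abstract}

\section*{Introduction}

A closed 6R linkage is a ring of six rigid bodies in space, each hinged to the next.
A general one has 16 complex configurations, but special ones can move. Mobile rings with
four or five hinges are classified (see \cite{Karger,HSS}), while the list for six hinges
is unknown.

The motions of such a linkage are algebraic curves, so one can sort them by genus.
Heged\"us, Li, Schicho and Schr\"ocker \cite{HLSS} used the theory of bonds \cite{HSS} to show
that the genus is at most five. Assuming that no adjacent axes are parallel, they found the
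four families in which genus four or five occurs. They also asked whether a linkage of
Wohlhart is the only one of genus three in which two complementary triples of axes have
coupling dimensions 6 and 8. Li and Schicho \cite{LS} later obtained one more mobile family
from the quad polynomials of \cite{HLSS}. The survey \cite{LSS} collects what is known about
bond diagrams. We are not aware of a classification in genus two or three.

The main result of this paper, Theorem~\ref{thm:main} in Section~\ref{sec:class}, treats every
genus $g\ge2$, with no hypothesis on the axes or on the other components of the configuration
set. There are nine families, called (F1)--(F9). Every motion of any other linkage is rational
or elliptic, and we do not classify motions of these two kinds. The family (F5), found in
Section~\ref{sec:triples}, shows that Wohlhart's linkage is not the only one. The family (F9)
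occurs only in genus two. Section~\ref{sec:two} gives a real member of it in closed form.

Three ideas are taken from \cite{HLSS}: the case distinction by coupling dimensions, the quad
polynomials, and the proof of mobility by finding more than 16 intersection points.
In Section~\ref{sec:quad} we derive the quad polynomials again, because we need them for
parallel axes and with exact multiplicities.

\section{Preliminary Definitions}

In this section we fix a matrix form of the closure equation and describe triples of
consecutive axes.

A linkage $L$ has oriented axes $h_1,\dots,h_6$ in $\R^3$, with indices modulo 6. Consecutive
axes are distinct lines. Link $k$ joins $h_k$ and $h_{k+1}$, which have angle $\phi_k$ and signed
distance $d_k$. The offset on $h_k$ is $s_k$ and the joint angle is $\theta_k$. We put
$z_k=e^{\ci\theta_k}$ and $c_k=\cos\phi_k$. If $\sin\phi_k\neq0$, we also put
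\[ b_k=d_k/\sin\phi_k,\qquad f_k=b_kc_k,\qquad w_k=\ci\tan(\phi_k/2). \]

Let $\D=\C[\eps]/(\eps^2)$. The complex dual quaternions are the $2\times2$ matrices over $\D$,
with the adjugate as conjugation and the determinant as norm. Modulo complex scalars they
form $\P^7$, and we write $\equiv$ for equality in $\P^7$. The Study quadric $S$ is given by
$\det\in\C$. Rows and columns are labeled $+,-$. With $\hat\phi_k=\phi_k+\eps d_k$, set
\[
Z_k=\begin{pmatrix}z_k(1+\eps\frac{\ci s_k}2)&0\\0&1-\eps\frac{\ci s_k}2\end{pmatrix},\qquad
G_k=\begin{pmatrix}\cos\frac{\hat\phi_k}2&\ci\sin\frac{\hat\phi_k}2\\
\ci\sin\frac{\hat\phi_k}2&\cos\frac{\hat\phi_k}2\end{pmatrix}.
\]
No entry of $G_k$ is zero. The \emph{configuration set} consists of all $z\in(\C^*)^6$ with
\begin{equation}\label{eq:closure}
Z_1G_1Z_2G_2\cdots Z_6G_6=\lambda\in\C^* .
\end{equation}
Here $\lambda^2=z_1\cdots z_6$. Complex conjugation acts on this set by $z_k\mapsto1/\bar z_k$
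and $\lambda\mapsto1/\bar\lambda$, and its fixed points are the real configurations.
A \emph{motion} is a one-dimensional irreducible component with infinitely many real points.
Its \emph{genus} is that of its smooth projective model.

We may shift the numbering of the axes, or reverse it by transposing \eqref{eq:closure}.
We may also \emph{reverse} an axis $h_k$. This inverts $z_k$ and changes the signs of
$s_k,b_{k-1},b_k,c_{k-1},c_k$. All families are understood up to these operations.

The \emph{slope} of a dual number is $\slp(x+\eps y)=2y/x$. It is additive on products.
The diagonal entries of $G_k$ have slope $f_k-b_k$, and the others have slope $f_k+b_k$.
Let $T=G_1Z_2G_2$ and $a,e\in\{\pm1\}$. If $\sin\phi_1\sin\phi_2\ne0$, then
\begin{equation}\label{eq:slope}
\slp T_{ae}=f_1+f_2+(\ci s_2-ab_1-eb_2)\,\frac{z_2-w_1^aw_2^e}{z_2+w_1^aw_2^e}.
\end{equation}
If $\phi_1=0$ and $\sin\phi_2\ne0$, then
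\begin{equation}\label{eq:slopepar}
\slp T_{ae}=f_2-ae\,b_2+\ci as_2+\ci d_1w_2^{ae}z_2^{-a}.
\end{equation}

The triple $(h_1,h_2,h_3)$ is \emph{concurrent} if its lines have a common point or are all
parallel. It is a \emph{Bennett triple} if $s_2=0$ and $b_1^2=b_2^2\neq0$. Otherwise it is
\emph{regular}. These are the cases of coupling dimension 4, 6 and 8 in \cite{HSS}.
The \emph{coupling variety} of the triple is the closure in $\P^7$ of the set of all $Z_1TZ_3$.

For a regular triple, all four slopes are M\"obius functions of $z_2$. So every entry of $T$,
as a function of the homogeneous coordinates of $z_2$, is an isomorphism $\C^2\to\D$, and
$Z_1TZ_3$ is a Segre embedding of $(\P^1)^3$. For a Bennett triple we can arrange $b_1=-b_2$.
The off-diagonal slopes are still M\"obius functions, and
\begin{equation}\label{eq:bennett}
\slp(Z_1TZ_3)_{aa}=f_1+f_2+\ci a(s_1+s_3).
\end{equation}
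These two linear equations define a 5-space (studied in \cite{MLSS}), in which the coupling
variety is cut out by quadrics \cite[Theorem~3]{HLSS}.

\begin{lem}\label{lem:inverse}
Let $K$ be a motion of positive genus, and suppose that $(h_1,h_2,h_3)$ is not concurrent.
At all but finitely many real points of $K$, the parametrization of the coupling variety has
a regular local inverse.
\end{lem}

\begin{proof}
If no entry of $T$ vanishes, an off-diagonal slope gives $z_2$, and ratios of coordinates give
$z_1$ and $z_3$. An entry can vanish only for a Bennett triple, at $z_2=-(w_1w_2)^{\pm1}\in\R$.
If also $|z_2|=1$, then $T$ is antidiagonal and the lines $h_1,h_3$ coincide. Rotation about this
line is a rational curve of configurations. A general point of $K$ lies on no such curve.
\end{proof}

We will use the following fact twice. In $(\P^1)^3$, every component of the intersection of two
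coprime forms of tri-degree at most $(1,1,1)$ has genus at most~1. Indeed, it is a line, or
eliminating one variable maps it birationally to a curve of bi-degree at most $(2,2)$.

\section{Concurrent Triples and Bennett Triples}\label{sec:triples}

In this section we treat linkages with a triple that is not regular. Throughout,
$K$ is a motion of genus $g\ge2$.

The \emph{center} of a concurrent triple is the common point of its axes or, if they are
parallel, an oriented plane orthogonal to them.

\begin{lem}\label{lem:conc}
If $L$ has a concurrent triple, then it belongs to one of the following families.
\begin{description}
\item[(F1)] Both $(h_1,h_2,h_3)$ and $(h_4,h_5,h_6)$ are concurrent. Their centers have the same
distance (for two planes, the same angle) in links 3 and 6.
\item[(F2)] $s_5=0$, $b_4^2=b_5^2\ne0$, and either
\[ c_1=c_2=1,\quad c_3c_4=c_5c_6,\quad d_4^2\sin^2\phi_3=d_5^2\sin^2\phi_6, \]
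\[ s_1+s_2+s_3+c_3s_4+c_6s_6=0, \]
or
\[ b_1=b_2=s_2=0,\quad t_4c_4=t_6c_5,\quad r_4^2d_4^2=r_6^2d_5^2, \]
\[ t_4^2+r_4^2+d_4^2=t_6^2+r_6^2+d_5^2. \]
Here $t_4=-s_4-c_3s_3$, $t_6=s_6+c_6s_1$, $r_4^2=d_3^2+s_3^2\sin^2\phi_3$ and
$r_6^2=d_6^2+s_1^2\sin^2\phi_6$.
\end{description}
\end{lem}

\begin{proof}
Let $O$ be the center of $(h_1,h_2,h_3)$. It is at rest in link 3 and in link 6. Suppose that
along $K$ it is fixed by the rotations about one of $h_4,h_5,h_6$. This axis and $h_1,h_2,h_3$
then form a spherical or planar four-bar, whose configuration set has no isolated points.
So $K$ is a motion of that four-bar, and $g\le1$. Hence all three axes move $O$.
Also $z_4,z_6$ are not both constant. Otherwise $z_5$ would be constant and $K$ would be a
rotation about $h_1=h_3$.

We eliminate $\theta_5$ by two invariants of $O$ under rotation about $h_5$, as in
\cite{Pieper}. Let $P\in h_5$ be the foot of the common normal with $h_4$. If $O$ is a point, let
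$\chi$ be the component of $O-P$ along $h_5$, and let $\psi=\frac12|O-P|^2$. If $O$ is a plane,
let $\chi$ be the cosine of the angle between its normal and $h_5$, and let $\psi$ be the signed
distance of $P$ from $O$. When $O$ rotates about $h_4$, the pair $(\chi,\psi)$ traces a curve
\[ (\chi_4+r_4\sin\phi_4\sin\vartheta,\ \psi_4+r_4d_4\cos\vartheta). \]
For a point we have $\chi_4=t_4c_4$ and $2\psi_4=t_4^2+r_4^2+d_4^2$. For a plane we have
$r_4=\sin\phi_3$ and $\chi_4=c_3c_4$, and $\psi_4$ is the height over $O$ of the other foot of the
common normal. Rotation about $h_6$ gives the analogous formula for
$(\chi-s_5,\psi-s_5\chi+s_5^2/2)$ in the first case, and for $(\chi,\psi+s_5\chi)$ in the second.

Each of the two curves is an ellipse or a segment, and they share infinitely many points.
If they are segments on one line, then some point of $h_5$, possibly at infinity, keeps its
position relative to $O$ under both rotations. It lies on $h_4$ and $h_6$, and we get (F1).
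Otherwise they are the same ellipse. Its axes are parallel to the coordinate axes before and
after the shear by $s_5$, so $s_5=0$. Comparing centers and semi-axes gives (F2).
\end{proof}

\begin{rem}\label{rem:conc}
Both constructions occur in \cite[Lemma~4]{HLSS}, and (F1) contains Hooke's linkage. Case~2 of
the proof there shows that a concurrent triple opposite to a Bennett triple, as in (F2),
gives $g\le3$.
\end{rem}

For the rest of this section, no triple is concurrent, $s_2=0$, and $b_1=-b_2\neq0$. Put
\[ F_0=f_1+f_2,\qquad s_0=s_1+s_3,\qquad W=G_3Z_4G_4Z_5G_5Z_6G_6 . \]
The closure equation says $Z_1TZ_3\equiv\adj W$. By \eqref{eq:bennett}, $K$ satisfies
$\Phi_+=\Phi_-=0$, where $\Phi_a(z_4,z_5,z_6)$ is the dual part of
$\bigl(1-\frac\eps2(F_0-\ci as_0)\bigr)W_{aa}$. Following \cite[Lemma~6]{HLSS}, we look at common
factors of these two trilinear forms.

\begin{lem}\label{lem:factor}
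If $\Phi_+,\Phi_-$ are linearly dependent, then $L$ belongs to the family
\begin{description}
\item[(F3)] $b_1+b_2=b_4+b_5=s_2=s_5=0$, $f_1+f_2=f_4+f_5$, $c_3=c_6$, and either\\
$b_3=b_6$ and $s_1+s_3=s_4+s_6=0$, or\\
$c_3=\pm1$, $d_3^2=d_6^2$ and $c_3(s_1+s_3)+s_4+s_6=0$.
\end{description}
Otherwise $(h_4,h_5,h_6)$ is regular, $g\le3$, and $\Phi_+,\Phi_-$ have a common irreducible factor
$H(z_4,z_6)$ of bi-degree $(1,1)$.
\end{lem}

\begin{proof}
The form $\lambda_+\Phi_++\lambda_-\Phi_-$ is the dual part of $\tr(\Lambda W)$, where $\Lambda$ is
diagonal with entries $\lambda_a\bigl(1-\frac\eps2(F_0-\ci as_0)\bigr)$.

Suppose that this form is zero and $\Lambda\ne0$. Put $P=G_6\Lambda G_3$. Comparing coefficients
in $z_4,z_6$ shows that $P_{ea}=0$ whenever $(G_4Z_5G_5)_{ae}$ has nonconstant slope. So
$(h_4,h_5,h_6)$ is a Bennett triple. After arranging $b_4=-b_5$, the matrix $P$ is diagonal and
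$\slp P_{aa}=-f_4-f_5-\ci a(s_4+s_6)$. Diagonality means
\[ \Lambda_{++}x+\Lambda_{--}y=\Lambda_{++}y+\Lambda_{--}x=0, \]
where $x=\cos\frac{\hat\phi_6}2\sin\frac{\hat\phi_3}2$ and
$y=\sin\frac{\hat\phi_6}2\cos\frac{\hat\phi_3}2$ are nonzero. Hence $\lambda_+\lambda_-\neq0$, and
the slope of $\det P$ gives $F_0=f_4+f_5$. If $x,y$ are units, then $s_0=0$ and $x=\pm y$, which
gives the first alternative in (F3). Otherwise $x=\pm y$ is a multiple of $\eps$, which gives the
second.

Now let $\Phi_+,\Phi_-$ be independent. By Lemma~\ref{lem:inverse}, $K$ is birational to a component
of the intersection of the varieties parametrized by $Z_1TZ_3$ and $\adj W$. If $(h_4,h_5,h_6)$ were
a Bennett triple, this intersection would be cut out by quadrics in a 3-space, and $g\le1$.
So the triple is regular. We may then view $K$ as a component of the subset of $(\P^1)^3$ defined by
$\Phi_\pm$ and some forms of tri-degree $(2,2,2)$.

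Since $g\geq 2$, the curve $K$ lies on a common irreducible factor $H$ of $\Phi_\pm$. By independence,
$H$ involves at most two variables. On the surface $H=0$, the curve $K$ has bi-degree at most $(2,2)$
if $H$ involves one variable, and at most $(4,2)$ if it involves two. So it involves two, and $g\le3$.

If $H$ does not involve $z_6$, some nonzero combination of $\Phi_\pm$ vanishes identically on $z_6=0$.
As the second column of $G_3Z_4G_4Z_5G_5$ spans $\D^2$, the second row of $G_6\Lambda$ is zero.
This is impossible. In the same way $H$ involves $z_4$.
\end{proof}

\begin{lem}\label{lem:68}
In the second case of Lemma~\ref{lem:factor}, $L$ belongs to one of the following families.
\begin{description}
\item[(F4)] $b_k+b_{k+1}=c_k-c_{k+1}=s_{k+1}=0$ for $k=1,3,5$, and $s_1+s_3+s_5=0$.
\item[(F5)] $b_1+b_2=s_1+s_3=s_2=s_4=s_5=s_6=0$, $f_1+f_2=f_3+f_4=f_5+f_6$, and there are real
numbers $\mu\ne\nu$ with $1-c_5^2=\mu\nu(1-c_4^2)$ and
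\begin{align*}
c_6+c_5&=\mu(c_3+c_4), & b_3+b_4&=-\nu(b_6+b_5),\\
c_6-c_5&=\nu(c_3-c_4), & b_3-b_4&=-\mu(b_6-b_5).
\end{align*}
\end{description}
\end{lem}

\begin{proof}
Write $W=UZ_5V^{T}$ with $U=G_3Z_4G_4$ and $V=G_6Z_6G_5$. The curve $H=0$ is the graph of a M\"obius
map $z_4\mapsto z_6$. Both coefficients of $\Phi_a$ with respect to $z_5$ vanish on it, that is,
\begin{equation}\label{eq:UV}
\slp U_{ae}+\slp V_{ae}=F_0-\ci as_0-\ci es_5 .
\end{equation}
So $\slp U_{ae}$ and $\slp V_{ae}$ are both constant or have the same pole.

Two slopes in one column of $U$ have the same pole exactly when $h_4\parallel h_5$. So this is
equivalent to $h_5\parallel h_6$, and neither holds. Using rows, we see that $h_3\parallel h_4$ is
equivalent to $h_6\parallel h_1$. In that case we may take $\phi_3=\phi_6=0$, and $z_6/z_4$ is constant.
By \eqref{eq:slopepar}, the constant terms of \eqref{eq:UV} give $b_4+b_5=s_5=0$. This contradicts the
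regularity of $(h_4,h_5,h_6)$. Hence no adjacent axes are parallel.

Let $c=c_3c_4-\sin\phi_3\sin\phi_4\cos\theta_4$, and put
\[ t=\frac{1-c}{1+c},\quad \eta=\frac{\sin\phi_3\sin\phi_4\sin\theta_4}{1+c},\quad
u,v=\frac{c_3\pm c_4}2,\quad m,n=b_3\pm b_4 . \]
Then $t$ is the primal part of $-U_{+-}U_{-+}/(U_{++}U_{--})$. With $F=f_3+f_4=mu+nv$, we have
\begin{equation}\label{eq:teta}
\begin{aligned}
\eta^2&=t-(1+t)(v^2+u^2t),\\
\slp U_{aa}&=F+(\ci as_4-m)\bigl(u(1+t)-\ci a\eta\bigr),\\
\slp U_{a,-a}&=F+(\ci as_4-n)\bigl(v(1+t)+\ci a\eta\bigr)/t ,
\end{aligned}
\end{equation}
where the last two lines restate \eqref{eq:slope}. A prime denotes the same quantity for $V$, with
links $6,5$ in place of links $3,4$ and joint 6 in place of joint 4.

Case 1: $(h_3,h_4,h_5)$ is a Bennett triple. After reversing $h_5$ if necessary, $m=s_4=0$. Then
\eqref{eq:UV} gives $m'=s_6=0$, $F+F'=F_0$ and $s_0+s_5=0$. The M\"obius functions
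$X_a=\slp U_{a,-a}-F$ satisfy $X_a+X_a'=2\ci as_5$. By \eqref{eq:teta}, the unique bilinear relation
between $X_+$ and $X_-$ is
\[ 2v(X_+X_-+n^2)+n(1-c_3c_4)(X_++X_-)=0 . \]
Comparing with the primed relation, we see that $v=0$ if and only if $v'=0$. If $vv'\ne0$, the
comparison gives $s_5=0$ and $n^2=n'^2$, so that $(h_4,h_5,h_6)$ is not regular. Hence $v=v'=0$.
Then $F_0=0$, so $c_1=c_2$, and we get (F4).

Case 2: $(h_3,h_4,h_5)$ is regular. The functions $t$ and $t'$ have degree 2 and the same zeros and
poles, so they are proportional. Their common involution changes the signs of $\eta$ and $\eta'$.
The odd part of \eqref{eq:UV} shows that $\eta'=\nu\eta$ and $t'=(\nu/\mu)t$ for nonzero constants with
\[ s_4=-\nu s_6=-\mu s_6,\qquad m=-\nu m',\qquad n=-\mu n' . \]
In particular $\mu,\nu$ are real. In the even part, the coefficients of $t$ and $1/t$ give $u'=\mu u$
and $v'=\nu v$. The constant terms are
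\begin{align*}
F+F'+(\ci as_4-m)u(1-\mu/\nu)&=F_0-\ci a(s_0+s_5),\\
F+F'+(\ci as_4-n)v(1-\nu/\mu)&=F_0-\ci a(s_0-s_5).
\end{align*}
The coefficient of $t$ in $\eta'^2=\nu^2\eta^2$ gives $1-u'^2-v'^2=\mu\nu(1-u^2-v^2)$, which is
equivalent to $1-c_5^2=\mu\nu(1-c_4^2)$. If $\mu=\nu$, then $\nu^2=1$, $b_4^2=b_5^2$ and $s_5=0$,
a contradiction. So $\mu\neq\nu$, and therefore $s_4=s_6=s_0=s_5=0$ and $\mu mu=-\nu nv$.
The last equation implies $F'=F=F_0$. This is (F5).
\end{proof}

\begin{rem}
The family (F3) is Dietmaier's \cite{Dietmaier}, together with its analogue for parallel axes.
The family (F4), with three plane symmetric triples, is Wohlhart's partially symmetric
linkage \cite{Wohlhart}. The next example answers the question raised after Lemma~6 in \cite{HLSS}.
\end{rem}

\begin{example}\label{ex:three}
Let all offsets be zero, $\phi_1=\phi_2=\pi/4$, $\phi_3=\dots=\phi_6=\pi/2$, and
\[ (d_1,\dots,d_6)=(2,-2,2,0,\tfrac32,-\tfrac52). \]
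This is (F5) with $\mu=\frac12$ and $\nu=2$. It has one Bennett triple and five regular triples.
On the surface $x:=\tan(\theta_4/2)=2\tan(\theta_6/2)$, formula \eqref{eq:teta} gives $\slp W_{aa}=0$ and
$\slp W_{a,-a}=2\ci a(1-x^2)/x$. The primal part of $-W_{+-}W_{-+}/(W_{++}W_{--})$ is
\[ t_0=\frac{x^2(5-4\cos\theta_5)}{x^4+4+4x^2\cos\theta_5}. \]
The loop closes when $T$ has the same slopes and the same ratio $t_0$. By \eqref{eq:teta} for
$(h_1,h_2,h_3)$, this means $t_0(1+x^2)^2=4x^2$. With $y=\tan(\theta_5/2)$, the motion is
\[ y^2(x^2+7)(5x^2-1)=(x^2+3)(3x^2+5). \]
It has genus 3.
\end{example}

\section{Bonds and Quad Polynomials}\label{sec:quad}

In this section all six triples are regular. We count the bonds, which in our coordinates are the
zeros and poles of the functions $z_k$. Put
\begin{align*}
R_k^\pm={}&(b_k-\ci s_{k+1})^2+(b_{k+2}\mp\ci s_{k+2})^2\\
&\pm2c_{k+1}(b_k-\ci s_{k+1})(b_{k+2}\mp\ci s_{k+2})-d_{k+1}^2,\\
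Q_k^\pm(x)={}&(x-\ci s_k-f_k+f_{k+2})^2-R_k^\pm .
\end{align*}
Up to scaling and sign conventions, these are the quad polynomials of \cite{HLSS,LS}.
A bar denotes conjugation of the coefficients.

The polynomial $\sin\phi_k\sin\phi_{k+2}\,Q_k^\pm$ extends continuously to linkages with parallel axes,
because $f_j^2-b_j^2=-d_j^2$. In that case $Q_k^\pm$ means this extension, regarded as a binary
quadratic form. Let $p_j=1$ if $h_j\parallel h_{j+1}$, and $p_j=0$ otherwise. If $p_k=1$ and
$p_{k+2}=0$, the leading term is $-2c_kd_k\sin\phi_{k+2}\,x$, and the opposite case is similar.
If $p_k=p_{k+2}=1$, we get the constant $-2d_kd_{k+2}(c_kc_{k+2}\pm c_{k+1})\neq0$.
Thus $Q_k^\pm$ has exactly $p_k+p_{k+2}$ roots at infinity.

Let $M=G_1Z_2G_2Z_3G_3$ and $N=G_4Z_5G_5Z_6G_6$. Let $X,X'\subset S$ be the Segre varieties parametrized
by $Z_1M$ and $\adj(Z_4N)$. We regard the scheme $\cZ_1=X\cap X'$ as a subscheme of $(\P^1)^6$.
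Its part in $(\C^*)^6$ is the configuration set. Shifting the indices gives $\cZ_2$, $\cZ_3$ and
$\cZ_4=\cZ_1$.

\begin{lem}\label{lem:quad}
(a) The subschemes $\{z_1=\infty,z_4\neq\infty\}$ and $\{z_4=0,z_1\ne0\}$ of $\cZ_1$ are equal.
They are isomorphic to the scheme of common roots of $Q_1^-$ and $\overline{Q_4^-}$.

(b) Suppose that no adjacent axes are parallel. At the point belonging to a common root $x$, we have
$z_2,z_3,z_5,z_6\in\C^*$ and $z_1z_4=\kappa'/\kappa$. Here
\begin{equation}\label{eq:kappa}
\kappa=-\frac{\sin\phi_1}{\sin\phi_3}\cdot\frac{\rho(r+f_2)-\sigma b_2}{\sigma(r-f_2)+\rho b_2}
\end{equation}
whenever this is not $0/0$, with $\rho=b_1-\ci s_2$, $\sigma=b_3+\ci s_3$ and $r=x-\ci s_1-f_1+f_3$.
One gets $\kappa'$ by shifting the indices by 3 and changing the signs of the offsets.
\end{lem}

\begin{proof}
By regularity, each row and each column of $M$ and of $N$ is a Segre embedding of $(\P^1)^2$ in $\P^3$.
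In particular it vanishes nowhere. On $\{z_1=\infty,z_4\ne\infty\}$ the second row of
$Z_1M\equiv\adj(Z_4N)$ is zero. So $N_{-+}=z_4N_{++}=0$, and hence $z_4=0$ on this scheme. The converse
is symmetric. Both schemes therefore equal $X\cap X'\cap\ell$, where $\ell$ is the line of matrices
whose only nonzero entry is the first diagonal one. We use the slope $x$ of that entry as a coordinate
on $\ell$.

The scheme $X\cap\ell$ is given by $z_1=\infty$ and $M_{+-}=0$. It is the intersection of $\ell$ with a
quadric surface. The line $\ell$ is not a ruling of this surface, because otherwise an entry of
$G_1Z_2G_2$ or $G_2Z_3G_3$ would vanish somewhere. So $X\cap\ell$ has length 2 and depends continuously on
the parameters. It suffices to compute it for general parameters.

The equation $M_{+-}=0$ says that the M\"obius map $M$ fixes 0. Write $w_3z_3=\ci\tan(\xi/2)$ and
$-w_1/z_2=\ci\tan(\xi'/2)$. The primal and dual parts of the equation become
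\[ \xi'=\xi+\phi_2,\qquad \rho\sin\xi'-\sigma\sin\xi=d_2 . \]
The derivative of $M$ at 0 is $M_{++}/M_{--}=M_{++}^2/(z_2z_3)$. By the chain rule, it is the extension
to dual angles of
\[ \kappa=-\frac{\sin\phi_1\sin\xi}{\sin\phi_3\sin\xi'} . \]
Hence $\slp M_{++}=f_1-f_3+r$ with $r=\sigma\cos\xi-\rho\cos\xi'$. We now have two linear equations for
$\cos\xi$ and $\sin\xi$. They are compatible with $\cos^2\xi+\sin^2\xi=1$ exactly when
$r^2+d_2^2=\rho^2+\sigma^2-2c_2\rho\sigma$, that is, $Q_1^-(x)=0$. Solving them gives \eqref{eq:kappa}.

Exchanging the labels $+$ and $-$ fixes every $G_k$, inverts $z_k$ and changes the sign of $s_k$.
So $X'\cap\ell$ is defined by $\overline{Q_4^-}$, and there the primal part of $N_{--}/N_{++}$ is $\kappa'$.
The diagonal entries of $Z_1M\equiv\adj(Z_4N)$ give $z_1z_4\kappa=\kappa'$. Finally, suppose that no adjacent
axes are parallel and $z_2\in\{0,\infty\}$. Then $M_{+-}$ is a unit times an entry of $G_2Z_3G_3$, so it is
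not zero. The same applies to $z_3,z_5,z_6$.
\end{proof}

Reversing $h_4$, we see that the points with $z_1=z_4=\infty$ correspond to the common roots of $Q_1^+$ and
$Q_4^+$. There $\kappa'/\kappa$ is the value of $z_1/z_4$. The points with $z_1=0$ are conjugate to those with
$z_1=\infty$. The same holds for the other two pairs of opposite joints. In particular, the configuration
set has dimension at most one.

Let $C$ be a one-dimensional component of it. By Lemma~\ref{lem:quad}, the orders of $z_k$ and $z_{k+3}$
agree up to sign at every point of the smooth model of $C$. Let $n_k^+$ and $n_k^-$ count, with multiplicity,
the poles of $z_k$ at which $z_{k+3}$ has a pole and a zero, respectively. Since both functions have as many
zeros as poles, $n_k^+$ also counts their common zeros. With $u_k=z_k/z_{k+3}$ we get
\begin{equation}\label{eq:deg}
\deg z_k=\deg z_{k+3}=n_k^++n_k^-,\qquad \deg u_k=2n_k^- .
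\end{equation}
Summing over all components, Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:sum}
\sum_Cn_k^+\le\deg\gcd(Q_k^+,Q_{k+3}^+),\qquad
\sum_Cn_k^-\le\deg\gcd(Q_k^-,\overline{Q_{k+3}^-}).
\end{equation}

\begin{lem}\label{lem:plus}
(a) If some $z_k$ is constant on $C$, then $C$ has genus at most 1, and every $z_j$ has degree at most 2.

(b) If $C$ has genus at least 2, then after reversing some axes we have $n_1^+=n_2^+=n_3^+=2$. Hence
\begin{equation}\label{eq:plus}
Q_k^+\text{ and }Q_{k+3}^+\text{ are proportional for }k=1,2,3 .
\end{equation}
Moreover, at most one of $n_1^-,n_2^-,n_3^-$ is zero.
\end{lem}

\begin{proof}
(a) If $z_1$ is constant, then so is $z_4$. So $C$ lies on two distinct quadric surfaces, in $X$ and in $X'$,
and it has bi-degree at most $(2,2)$ on each.

(b) On a curve of genus at least 2, there are no functions of degree 1, and any two functions of degree 2
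differ by a M\"obius transformation. So $n_k^++n_k^-\ge2$. We cannot have $n_k^+=n_k^-=1$, since $z_{k+3}$
would then separate the poles of $z_k$. Hence one of the two numbers is 2. Reversing $h_{k+3}$ exchanges them.

If $n_2^-=n_3^-=0$, then $z_2,z_3,z_5,z_6$ have degree 2 and lie in one rational subfield. No entry of $M$
vanishes identically on $C$, so the closure equation puts $z_1$ and $z_4$ in this subfield too.
Then $C$ is rational, a contradiction.
\end{proof}

\section{Linkages with Genus at Least Two}\label{sec:class}

In this section we solve the equations that arise from \eqref{eq:plus} and complete the classification.
In the three lemmas, all triples are regular, $K$ is a motion of genus $g\ge2$, and the axes are first
oriented as in Lemma~\ref{lem:plus}(b).

We begin with the case that no adjacent axes are parallel. Put
\[ (A_1,A_2,A_3)=(b_5,b_3,b_1),\qquad (B_1,B_2,B_3)=(b_2,b_6,b_4), \]
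and let $\alpha_k$ and $\beta_k$ be the cosines of the same links. For $\{k,l,m\}=\{1,2,3\}$ put
$E_k=\beta_kA_lA_m-\alpha_kB_lB_m$, and let $\Sigma=\sum_k(A_k^2-B_k^2)$. Then \eqref{eq:plus} says that
$s_k=s_{k+3}$ and that, for some $\delta$ and all $k$,
\begin{gather}
A_k\alpha_k-B_k\beta_k=\delta,\label{eq:e1}\\
A_l(s_m+\beta_ks_l)+A_m(s_l+\beta_ks_m)=B_l(s_m+\alpha_ks_l)+B_m(s_l+\alpha_ks_m),\label{eq:e2}\\
\Sigma+2E_k+2(\alpha_k-\beta_k)s_ls_m=\delta(A_k\alpha_k+B_k\beta_k).\label{eq:e3}
\end{gather}
We call $k$ \emph{full} if $Q_k^-=\overline{Q_{k+3}^-}$. Given the equations above, this means
\begin{equation}\label{eq:full}
s_k=E_k=0,\qquad A_l(s_m+\beta_ks_l)=B_m(s_l+\alpha_ks_m)
\end{equation}
for both orders of $l,m$. If $s_k=0$, the two polynomials have the same linear coefficient, so one common
root already makes $k$ full. By regularity, $s_k=0$ also implies $A_l^2\ne B_m^2$.

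\begin{lem}\label{lem:full}
If no adjacent axes are parallel and some index is full, then $L$ belongs to one of the following families.
\begin{description}
\item[(F6)] All offsets vanish, $b_kc_{k+1}b_{k+2}=b_{k+3}c_{k+4}b_{k+5}$ for all $k$, and either\\
$f_1=f_4$, $f_2=f_5$, $f_3=f_6$ and $\Sigma=0$, or\\
$f_1=f_3=f_5$, $f_2=f_4=f_6$ and $\Sigma=f_1^2-f_2^2$.
\item[(F7)] $s_1=s_4$, the other offsets vanish, $f_2+f_3=f_5+f_6$, $\Sigma=f_3^2-f_6^2$, and\\
$b_1=c_3b_2$, $b_3=c_1b_2$, $b_4=c_6b_5$, $b_6=c_4b_5$.
\end{description}
If $L$ is not in (F6), then $g\le3$.
\end{lem}

\begin{proof}
We first note that $L$ cannot become line symmetric, in the sense $(b_k,c_k,s_k)=(b_{k+3},c_{k+3},s_{k+3})$,
by reversing at most $h_4$ and $h_5$. Such reversals preserve $n_3^+=2$. A line symmetric linkage, written with
$G_k=G_{k+3}$, has the configurations $z_k=z_{k+3}$, $\tr(Z_1M)=0$. They form the intersection curve of two
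trilinear forms. Its components have genus at most 1, and $z_3$ is nonconstant on one of them. That component
has $n_3^+>0$, contradicting \eqref{eq:sum}.

We distinguish cases by the number of nonzero offsets among $s_1,s_2,s_3$.

Case 1: $s_2s_3\ne0$ and $1$ is full. Multiplying the last two equations of \eqref{eq:full} and using $E_1=0$,
we get $A_2A_3(1+\beta_1^2)=B_2B_3(1+\alpha_1^2)$. Since $E_1=0$ and $t/(1+t^2)$ is injective on $(-1,1)$, it
follows that $A_2A_3=B_2B_3$. By \eqref{eq:e2},
\[ D:=A_1-B_1=\alpha_3B_2-\beta_3A_2=\alpha_2B_3-\beta_2A_3 . \]
With \eqref{eq:e1} this gives $\delta A_2=DB_3$ and $\delta B_3=DA_2$. So $\delta=D=0$ and $E_3=0$.
Now \eqref{eq:e3} gives $\Sigma=0$ and $\alpha_1=\beta_1$. As $A_2^2\neq B_3^2$, we obtain
$(A_2,A_3)=\pm(B_2,B_3)$, and then $(\alpha_2,\alpha_3)=\pm(\beta_2,\beta_3)$ with the same sign.
So $L$ is line symmetric, possibly after reversing $h_4$. This case does not occur.

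Case 2: $s_1\neq0$, $s_2=s_3=0$, and $2$ is full. Then $A_3=\alpha_2B_1$ and $B_3=\beta_2A_1$. By \eqref{eq:e2},
there is $t$ with $A_2=\alpha_3B_1+t$ and $B_2=\beta_3A_1+t$. If $t=0$, we have (F7). Suppose $t\ne0$.
Then \eqref{eq:e1} gives $\alpha_2=\beta_2=:c$ and $\delta=c(A_2-B_2)$. We have $E_3=-t(A_2-B_2)$, whereas
\eqref{eq:e3} for $k=2,3$ gives $E_3=-\delta ct$. So $A_2=B_2$, $\delta=0$, and
$0=\Sigma=(1-c^2)(A_1^2-B_1^2)$. Regularity forces $A_1\ne0$. Hence
$(A_1,A_3,\alpha_1,\alpha_3)=\pm(B_1,B_3,\beta_1,\beta_3)$. So $L$ is line symmetric, possibly after
reversing $h_5$, which is impossible.

Case 3: all offsets vanish. An index that is not full has $n_k^-=0$. By Lemma~\ref{lem:plus}(b), we may assume
that $2$ and $3$ are full. Equations \eqref{eq:e1} and \eqref{eq:e3} give
\[ E_1=\delta(B_1\beta_1-B_2\beta_2)=\delta(B_1\beta_1-B_3\beta_3). \]
If $E_1=0$, the cases $\delta=0$ and $\delta\neq0$ are the two alternatives of (F6). Let $E_1\ne0$. Then
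$\delta\neq0$ and $B_2\beta_2=B_3\beta_3\neq B_1\beta_1$. After shifting the indices by 3 if necessary,
$B_2B_3\ne0$. Put $A=A_1A_2A_3$ and $B=B_1B_2B_3$. By \eqref{eq:e1},
\[ A_kB_kE_k=B_k\beta_k(A-B)-\delta B . \]
The cases $k=1,2$ give $A-B=\delta A_1B_1$ and $B=A_1B_1B_2\beta_2$. If $B_1=0$, then $A=0$ and
$A_1\alpha_1=\delta\neq0$, so $A_2A_3=0$, contrary to regularity. Hence $B_3=\beta_2A_1$ and $B_2=\beta_3A_1$.
Now $E_2=E_3=0$ gives $A_3=\alpha_2B_1$ and $A_2=\alpha_3B_1$. This is (F7).

Outside (F6), the index 1 is not full, so $n_1^-\le1$. By \eqref{eq:deg}, $u_1$ or $z_1$ has degree 2.
Together with some $z_j$, of degree at most 4, it generates the function field. So $g\le(2-1)(4-1)$.
\end{proof}

\begin{rem}
The family (F6) consists of the two generalizations of Bricard's orthogonal linkage in \cite{HLSS}.
The family (F7) is that of \cite[Section~4.2]{LS}. Both were obtained there by computer algebra, from three and
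two full indices respectively.
\end{rem}

\begin{lem}\label{lem:par}
If two adjacent axes are parallel, then $L$ belongs to the family
\begin{description}
\item[(F8)] $c_2=c_5=1$, $s_1=s_4=s_2+s_3=s_5+s_6=0$, and for some real $\gamma$,
\[ (b_4,b_3)=\gamma(b_1,b_6),\qquad (c_1,c_6)=\gamma(c_4,c_3), \]
\[ d_2^2-d_5^2=(1-\gamma^2)(b_1^2-b_6^2). \]
\end{description}
\end{lem}

\begin{proof}
Counting roots at infinity in \eqref{eq:plus} gives $p_k+p_{k+2}=p_{k+3}+p_{k+5}$ for all $k$, and so
$p_k=p_{k+3}$. No three consecutive axes are parallel. We may therefore assume that $c_2=c_5=1$ and that
there are no other parallel adjacent axes.

Let $\vh_k$ and $\vn_k$ be the unit directions of the axes and of the common normals, with
$\vh_k\times\vh_{k+1}=\sin\phi_k\,\vn_k$. Closing the polygon of offsets and normals means
$d_2\vn_2+d_5\vn_5+\vw=0$, where
\[ \vw=\sum_ks_k\vh_k+\sum_{k\ne2,5}b_k\,\vh_k\times\vh_{k+1}. \]
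Put $x=\vh_2\cdot\vh_5$, $\vm=\vh_2\times\vh_5$, $y_k=\vh_k\cdot\vm$ and $\eta_k=d_k\vn_k\cdot\vm$.
The function $x$ is nonconstant, and
\begin{align*}
y_1^2&=1-x^2-c_1^2-c_6^2+2c_1c_6x, & \eta_2^2&=d_2^2(1-x^2)-(\vw\cdot\vh_5)^2,\\
y_4^2&=1-x^2-c_3^2-c_4^2+2c_3c_4x, & \eta_5^2&=d_5^2(1-x^2)-(\vw\cdot\vh_2)^2.
\end{align*}
With $t=s_2+s_3$ and $t'=s_5+s_6$, we have
\begin{align*}
\vw\cdot\vh_5&=b_1y_1-b_3y_4+tx+t'+s_1c_6+s_4c_4,\\
\vw\cdot\vh_2&=b_6y_1-b_4y_4+t+t'x+s_1c_1+s_4c_3,\\
\vw\cdot\vm&=s_1y_1+s_4y_4+(f_1+f_6-f_3-f_4)x-b_1c_6-b_6c_1+b_3c_4+b_4c_3 .
\end{align*}
The function field of $K$ is $\C(x,y_1,y_4,\eta_2)$. Its subfield $\C(x,y_1,y_4)$ has genus at most 1, so it
does not contain $\eta_2$. Squaring $\eta_5=-\eta_2-\vw\cdot\vm$, we conclude that $\vw\cdot\vm=0$ and
$\eta_2^2=\eta_5^2$.

If $y_4=\pm y_1$, then $K$ is a double cover of a conic with at most four branch points, and $g\le1$.
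Hence $1,y_1,y_4,y_1y_4$ are independent over $\C(x)$. From $\vw\cdot\vm=0$ we get $s_1=s_4=0$ and
\[ (b_1\pm b_6)(c_1\pm c_6)=(b_4\pm b_3)(c_4\pm c_3). \]
By regularity, $b_1^2\ne b_6^2$. In $\eta_2^2=\eta_5^2$, the coefficient of $y_1$ gives $t=t'=0$, and that of
$y_1y_4$ gives $(b_4,b_3)=\gamma(b_1,b_6)$. So $(c_1,c_6)=\gamma(c_4,c_3)$. The coefficient of 1 gives the last
equation of (F8).
\end{proof}

\begin{example}
The steps of this proof can be reversed to construct a motion. Take (F8) with $b_1=1$, $b_6=c_3=0$,
$c_4=\frac45$, $\gamma=\frac34$ and $d_2=2$. The motion is
\[ y_1^2=\tfrac{16}{25}-x^2,\qquad y_4^2=\tfrac9{25}-x^2,\qquad \eta_2^2=\tfrac{84}{25}-3x^2 . \]
This is a Galois cover of the $x$-line of degree 8 with six branch points of order 2. It has genus 5.
\end{example}

\begin{lem}\label{lem:none}
If no adjacent axes are parallel and no index is full, then $g=2$, every $z_k$ has degree 3, and $L$ belongs
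to the family
\begin{description}
\item[(F9)] No adjacent axes are parallel and no offset vanishes. For $k=1,2,3$, we have $Q_k^+=Q_{k+3}^+$,
and $Q_k^-$ and $\overline{Q_{k+3}^-}$ have a common root.
\end{description}
\end{lem}

\begin{proof}
We have $n_k^-\le1$ for all $k$. Let $j$ be the number of indices with $n_k^-=1$. By
Lemma~\ref{lem:plus}(b), $j\ge2$. For these indices, $u_k$ has one double zero and one double pole, and the
remaining $u_k$ is constant. So $u_1,u_2,u_3$ lie in one rational subfield $\C(x)$ of index 2. By
Lemma~\ref{lem:quad}(b), their zeros and poles are distinct points of $K$, and all are ramified over the $x$-line.
Thus $u_1u_2u_3$ has $j$ simple zeros and $j$ simple poles on that line. But
\begin{equation}\label{eq:square}
u_1u_2u_3=y^2,\qquad y=\lambda/(z_4z_5z_6),
\end{equation}
with $\lambda$ from \eqref{eq:closure}. So the function field of $K$ is $\C(x,y)$, and $g=j-1$. It follows that
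$j=3$ and $g=2$. The common roots exist by \eqref{eq:sum}, and $s_k\neq0$ because $k$ is not full.
\end{proof}

Lemmas~\ref{lem:conc}--\ref{lem:68} and \ref{lem:full}--\ref{lem:none} cover all linkages. Together with
Remark~\ref{rem:conc}, they prove our main result.

\begin{thm}\label{thm:main}
Let $L$ be a closed 6R linkage with a motion of genus $g\ge2$. Up to renumbering and reversing axes, $L$ belongs
to one of the families (F1)--(F9). If $g\geq3$, it belongs to one of (F1)--(F8). If $g\ge4$, it belongs to (F1),
(F3), (F6) or (F8).
\end{thm}

\begin{rem}
These conditions are necessary. A particular member of a family may have only motions of smaller genus, or no
real motion. We have also not decomposed (F9) into irreducible components.
\end{rem}

\section{A Linkage with Genus Two}\label{sec:two}

The family (F9) imposes 17 real equations on 18 parameters, one of which is a scale. In this section we show that
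it nevertheless cannot be left out of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:two}
Let $p=\sqrt{1551}$ and $q=\sqrt{6510}$. The linkage with parameters
\begin{align*}
b_1=b_3&=154+p, & b_4=b_6&=154-p,\\
b_2&=8(902+43p)/q, & b_5&=8(902-43p)/q,\\
c_1=c_3&=-(2153+17p)/(78q), & c_4=c_6&=-(2153-17p)/(78q),\\
c_2&=(698-17p)/1920, & c_5&=(698+17p)/1920,\\
s_1=s_4&=517\sqrt{30}/12, & s_2=s_3&=s_5=s_6=52s_1/q
\end{align*}
belongs to (F9) and to none of the other families. It has exactly one motion, and this motion has genus 2.
\end{thm}

\begin{proof}
We have $(c_1,c_2,c_4,c_5)\approx(-0.4485,0.0148,-0.2357,0.7122)$, so the parameters are those of a real linkage.
We take $0<\phi_k<\pi$. No offset vanishes and no adjacent axes are parallel. Hence all triples are regular, and
(F1)--(F8) are excluded. The linkage is invariant under the renumbering $h_k\mapsto h_{5-k}$.

Step 1: the equations. Replacing $p$ by $-p$ shifts the indices by 3. Substitution gives $f_1=f_3$,
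$f_2-f_4=f_5-f_3=39809/(16q)$, and
\[ R_1^+=-\frac{286101959}{7680}-\frac{75361}{96}\,\ci s_2,\qquad
R_2^+=R_3^+=-\frac{368616457}{15624}-\frac{1288265}{39q}\,\ci s_2 . \]
Since $p$ has canceled, $Q_k^+=Q_{k+3}^+$, and these polynomials have simple roots. Substitution also shows that
$Q_k^-$ and $\overline{Q_{k+3}^-}$ vanish at $x_k$, where
\[ x_1=\frac{83p}{16\sqrt{30}}\,\ci,\qquad x_2=-x_3=-\frac{187671}{16q}+\frac{4p\sqrt{217}}{21}\,\ci . \]
So (F9) holds. As $s_k\ne0$, the bounds in \eqref{eq:sum} are 2 and 1.

Step 2: there is a curve. The schemes $\cZ_k$ and $\cZ_{k+1}$ agree where $z_k,z_{k+3}\in\C^*$. By
Lemma~\ref{lem:quad}(b), all three are therefore the same scheme $\cZ$. It has exactly $3\cdot2\cdot3=18$ points
outside $(\C^*)^6$. Each is cut out on $\cZ$, as a reduced point, by one equation $z_k=0$ or $z_k=\infty$.
The intersection number of $X$ and $X'$ in $S$ is 16 \cite[Section~11.5.1]{Selig}. So $\cZ$ has a
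one-dimensional component $C$, and $\cZ$ is smooth at the bonds of $C$.

Step 3: on every such component, $(n_2^+,n_2^-)$ is $(0,0)$ or $(2,1)$. We evaluate \eqref{eq:kappa}, with indices
shifted by 1, at the three points with $z_2=\infty$. For the two points with $z_5=\infty$ we first reverse $h_5$.
The sines contribute the factor $0.7633$ to $|\kappa'/\kappa|$. In the table, $m$ and $m'$ are the second fractions
in $\kappa$ and $\kappa'$, and all values are rounded.
\[
\begin{array}{c|c|c|c|l}
z_5&r&|m|&|m'|&\\\hline
\infty&\phantom{-}146.61-212.34\,\ci&1.236&0.532&|z_2/z_5|=0.328\\
\infty&-146.61+212.34\,\ci&0.658&0.748&|z_2/z_5|=0.868\\
0&-176.21-\phantom{0}41.58\,\ci&1.316&0.492&|z_2z_5|=0.285
\end{array}
\]
Call the three moduli $v_1,v_2,v_3$. At the conjugate points they are inverted. By Weil reciprocity, the product
of the tame symbols of $z_2$ and $z_5$ over all points of the smooth model of $C$ is 1. Taking absolute values gives
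\[ v_1^iv_2^j=v_3^{2n_2^-},\qquad i+j=2n_2^+,\quad 0\le i,j\le2, \]
where $i$ and $j$ count the bonds of $C$ in the first two conjugate pairs. Since $v_3<v_1<v_2<1$, we get $n_2^+=0$
if $n_2^-=0$, and $n_2^+=2$ if $n_2^-=1$. By symmetry the same holds for $(n_3^+,n_3^-)$.

Step 4: $C$ is unique. Suppose that $z_2$ and $z_3$ are constant on $C$. Then so are $z_5$ and $z_6$, and $M$ is
diagonal or antidiagonal. Comparing the dual angles of $h_3$ with $h_1$ and with $h_4$, and using
$\hat\phi_1=\hat\phi_3$, we get
\[ \cos(\theta_2+\eps s_2)=\mp\cot\hat\phi_1\,\bigl(\tan(\hat\phi_2/2)\bigr)^{\pm1}. \]
The primal part gives $|s_2\tan\theta_2|\approx267$ or $257$. The dual part requires this to be
$|b_1/c_1\mp b_2|\approx689$ or $174$. So $z_2$ or $z_3$ is nonconstant. By Step~3 and Lemma~\ref{lem:plus}(a), no
coordinate is constant, and $(n_k^+,n_k^-)=(2,1)$ for $k=2,3$. This holds for every one-dimensional component, so by
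\eqref{eq:sum} there is only one.

Step 5: the arithmetic genus $p_a$ of $C\subset X$ is at least 2. Suppose $p_a\le1$. Then $C$ has at most a node
or an ordinary cusp, so it is regularly embedded in $X$. Let $d=\deg z_1+\deg z_2+\deg z_3$ be its degree. The curve
contains $2d$ of the 18 points, and the others are isolated in $\cZ$.

We apply the residual intersection formula \cite[Section~9.2]{Fulton} to $C\subset X\cap X'$. The canonical bundles of
$S$, $X$ and $X'$ are $\mathcal O(-6)$, $\mathcal O(-2)$ and $\mathcal O(-2)$. So $C$ contributes
\[ \deg N_{X'/S}|_C-\deg N_{C/X}=4d-(2d+2p_a-2). \]
Let $E$ be the exceptional divisor of the blow-up of $X$ along $C$. Since $\cZ$ is generically reduced along $C$, the
residual scheme in the blow-up lies over finitely many points of $X$. On it, $N_{X'/S}\otimes\mathcal O(-E)$ is
globally generated. Each of its connected components therefore contributes a nonnegative number
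\cite[Theorem~12.1]{Fulton}, and each isolated point of $\cZ$ contributes at least 1. Hence
\[ 16\ \ge\ (2d+2-2p_a)+(18-2d)\ \ge\ 18, \]
which is absurd.

Step 6: the genus is 2. By Step~5, $\deg z_1\ge2$. If $n_1^-=0$, then $n_1^+=2$ and $u_1$ is constant.
By \eqref{eq:kappa}, the values of $u_1$ at the two points with $z_1=z_4=\infty$ are, up to a common sign,
\[ \frac{(a_5+r)(a_2-r)}{(a_5-r)(a_2+r)},\qquad a_k=b_k+f_k,\quad r=\pm\sqrt{R_1^+}. \]
They agree only if $r(a_2-a_5)=0$ or $r^2=a_2a_5$. But $a_2>0>a_5$ and $R_1^+\notin\R$. So $n_1^-=1$.

Now $u_1,u_2,u_3$ are morphisms $C\to\P^1$ of degree 2, because $C$ is smooth at its bonds. No two of them map $C$
birationally to a curve of bi-degree $(2,2)$, since that would force $p_a\le1$. So they differ by M\"obius
transformations. As in the proof of Lemma~\ref{lem:none}, equation \eqref{eq:square} presents $C$ birationally as a
double cover of the $u_1$-line with six branch points. Its genus is 2.

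Step 7: $C$ is a motion. Being unique, $C$ is invariant under conjugation, which sends $u_k$ to $1/\bar u_k$ and
$y$ to $1/\bar y$. A point with $|u_1|=1$ has the same value of $u_1$ as its conjugate, and hence the same values of
$u_2$ and $u_3$. So $|u_2|=|u_3|=|y|=1$, and the values of $y$ agree as well. Since $u_1$ and $y$ generate the function
field, infinitely many points of $C$ are real.
\end{proof}

\begin{rem}
The bond diagram of this motion has three connections between each pair of opposite joints. Since every $z_k$ has odd
degree, every joint angle takes all real values. By Theorems~\ref{thm:main} and~\ref{thm:two}, the largest genus for
linkages with nonzero offsets and without parallel adjacent axes is exactly 2.
\end{rem}

\end{document}
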